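\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sign}{\mathrm{sign}\,}
\newcommand{\Rcurl}{R_{\rm curl}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CV}{\mathcal{V}}

\title{Rigorous formulas for the single-domain radius of anisotropic ferromagnetic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is concerned with the largest radius $R_c$ at which the ground state
of a ferromagnetic sphere is uniformly magnetized. Brown's fundamental theorem
bounds $R_c$ from below by a constant that does not depend on the anisotropy
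$Q$, and it determines $R_c$ only when $Q=0$. We work with the full
three-dimensional micromagnetic energy and make no ansatz. Our first result is
that, for a uniaxial material, $R_c$ coincides with the radius of the curling
instability if and only if $Q\le Q_*$, where $1/23\le Q_*<2/9$. The same exact
formula holds for weak cubic anisotropy. Our second result is the square root
law of N\'eel and Kittel: in units of the exchange length, $R_c/\sqrt Q$
converges, as $Q\to\infty$, to a number between $16$ and
$27\pi/(6\pi-14)=17.49\ldots$ The latter value is exact in the class of domain
structures whose walls are parallel to the easy axis.
\end{abstract}

\section{Introduction}
The size up to which a ferromagnetic particle is uniformly magnetized in its
ground state is usually computed in one of two ways. For hard materials one
follows N\'eel \cite{neel47} and Kittel \cite{kitt49} and compares the uniform
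state with a state consisting of two domains. For soft materials one follows
Brown \cite{brown57} and Frei, Shtrikman and Treves \cite{fst57} and finds the
size at which the uniform state becomes unstable with respect to curling. Both
calculations give only upper bounds on the single-domain radius $R_c$, because
they say nothing about the competitors that were not tried. A lower bound for a
sphere is provided by Brown's ``fundamental theorem'' of fine particle theory
\cite{brown68,brown69}. In units of the exchange length it reads
$R_c\ge3.6055\ldots$, whatever the dimensionless anisotropy $Q$. The upper
bounds, on the other hand, increase with $Q$ without limit. The two sides meet
only at $Q=0$, and for large $Q$ they leave even the order of magnitude of $R_c$
open. Brown's theorem has since been revisited \cite{ahar01} and extended to
ellipsoids \cite{ahar88,dsd12}, to local minimizers \cite{adm15} and to nonlocal
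exchange \cite{dgl25}. Critical radii of anisotropic spheres have been computed
under symmetry assumptions \cite{ahja98} or within an ansatz \cite{admi26}.
However, we know of no improvement of the lower bound for an anisotropic sphere.

In this paper we close the gap for soft materials by proving that
\[
R_c=\frac{2.0815\ldots}{\sqrt{1/3-Q}},\qquad 0\le Q\le\frac1{23}.
\]
The right-hand side is the curling radius. Some restriction on $Q$ is necessary,
since we also show that the formula is false for $Q\ge2/9$. For hard materials
we prove that $R_c/\sqrt Q$ has a limit as $Q\to\infty$, and that this limit is
within $9\%$ of the value predicted by the two-domain state. If the walls are
required to be parallel to the easy axis, that is, free of magnetic charge, then
the two-domain state is exactly optimal. We do not prove its optimality among
all walls, and we do not compute $R_c$ for intermediate $Q$.

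Our approach to soft particles rests on a nonlinear improvement of the
Poincar\'e inequality used by Brown. The even and odd parts of a unit vector
field under a half-turn are pointwise orthogonal, and their lengths are the
cosine and the sine of one angle. Completing a square in this angle produces a
quartic remainder. If the axis of the half-turn is chosen properly, the stray
field controls the modes that this remainder misses. For hard particles we lift
the ball to the four-dimensional sphere. There the stray field energy is
diagonal in the degree of spherical harmonics, and it can be compared with the
area of the walls by averaging over great circles.

Section~\ref{sec:setup} formulates the problem, recalls the classical bounds and
diagonalizes the stray field energy. Section~\ref{sec:soft} contains the
derivation of the exact formula and the discussion of its range of validity.
Section~\ref{sec:hard} is devoted to hard particles.

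\section{Uniformly magnetized sphere}
\label{sec:setup}
Here we define the single-domain radius and collect the tools common to both
regimes.

\subsection{Energy and the single-domain radius}
Consider a spherical particle with exchange constant $A$, uniaxial anisotropy
constant $K\ge0$ and saturation magnetization $M_s$. Put $K_d=\mu_0M_s^2/2$ and
$Q=K/K_d$, and let $R$ be the radius in units of the exchange length
$\sqrt{A/K_d}$. We rescale the particle to the unit ball $B\subset\bb{R}^3$ and
write
\[
\av{f}=\frac1{|B|}\int_Bf\,dx,\qquad\|f\|^2=\av{|f|^2},\qquad
\Var(f)=\|f-\av f\|^2.
\]
The average over the unit sphere is denoted by $\av{\cdot}_{\bb{S}^2}$. The
energy per unit volume of a magnetization $m\in H^1(B;\bb{S}^2)$, in units of
$K_d$, is
\begin{equation}
\label{energy}
\CE(m)=\frac1{R^2}\|\nabla m\|^2+Q\av{1-m_3^2}+S(m).
\end{equation}
The stray field energy $S$ is defined for all $v\in L^2(B;\bb{R}^3)$, extended
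by zero, by
\begin{equation}
\label{stray}
S(v)=\frac1{(2\pi)^3|B|}\int_{\bb{R}^3}\frac{|k\cdot\hat v(k)|^2}{|k|^2}\,dk,
\qquad\hat v(k)=\int_Bv(x)e^{-ik\cdot x}dx.
\end{equation}
It is a quadratic form with $0\le S(v)\le\|v\|^2$. It does not change if we add
to $v$ a divergence-free field tangent to $\partial B$. The uniform states
$m=\pm e_3$ have energy $1/3$.

\begin{definition}
The \textbf{single-domain radius} is
\[
R_c(Q)=\sup\{R>0:\ \CE(m)\ge1/3\text{ for all }m\in H^1(B;\bb{S}^2)\}.
\]
\end{definition}
Since $\CE(m)$ is continuous and monotone in $R$ and in $Q$, the uniform states
are ground states if and only if $R\le R_c(Q)$, and $R_c(Q)$ is non-decreasing.

\subsection{Stability of the uniform state}
\label{sub:stab}
The nonzero Neumann eigenvalues of $-\Delta$ on $B$ are the squares of the
positive zeros of $j_l'$, where $j_l$ are the spherical Bessel functions. The
two smallest zeros are $q=2.0815\ldots$ ($l=1$) and $3.3420\ldots$ ($l=2$), and
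the second zero of $j_1'$ is $5.9403\ldots$ \cite[Ch.~10]{abst}. We will use the
following consequences.
\begin{itemize}
\item[(N1)] The first nonzero eigenvalue is $\mu=q^2=4.3329\ldots$ Its
eigenfunctions are $(a\cdot x)g(x)$, $a\in\bb{R}^3$, where $g(x)=j_1(q|x|)/|x|>0$.
\item[(N2)] All larger eigenvalues exceed $5\mu/2$.
\item[(N3)] All larger eigenvalues with $l=1$ exceed $8\mu$.
\end{itemize}
Let us recall the classical bounds. It is well known (see also
Lemma~\ref{lem:stray}) that
\begin{equation}
\label{split}
S(v)=\frac13|\av v|^2+S_0(v),\qquad S_0(v)=S(v-\av v).
\end{equation}
As $|\av m|^2=1-\Var(m)$, we have
\begin{equation}
\label{excess}
\CE(m)-\frac13=\frac1{R^2}\|\nabla m\|^2-\frac13\Var(m)+S_0(m)+Q\av{1-m_3^2}.
\end{equation}
Discarding the last two terms and using (N1) gives Brown's bound
$R_c\ge\sqrt{3\mu}$. The quadratic part of the energy at $e_3$, on variations
$v\perp e_3$, is
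\[
\frac1{R^2}\|\nabla v\|^2+\Big(Q-\frac13\Big)\|v\|^2+S(v)\ge
\Big(\frac\mu{R^2}+Q-\frac13\Big)\Var(v)+Q|\av v|^2.
\]
Equality holds for the curling mode $v=g(x)(-x_2,x_1,0)$, which has zero mean
and no stray field. Thus the uniform state loses stability at the radius
\cite{brown57,fst57}
\begin{equation}
\label{curl}
\Rcurl(Q)=\frac{q}{\sqrt{1/3-Q}},
\end{equation}
where we set $\Rcurl=\infty$ for $Q\ge1/3$. Hence
$\sqrt{3\mu}\le R_c(Q)\le\Rcurl(Q)$.

\subsection{Diagonalization of the stray field energy}
Let $\CV_n$ be the space of polynomials of degree at most $n$ that are
orthogonal in $L^2(B)$ to all polynomials of degree less than $n$. Its elements
have parity $(-1)^n$. We write $u=\sum_{n\ge0}u^{(n)}$, $u^{(n)}\in\CV_n$, and
expand vector fields componentwise.

We use the standard correspondence between the ball and the sphere
\cite{duxu14}. The \emph{lift} of a function $u$ on $B$ is the function
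$U(\xi)=u(\xi_1,\xi_2,\xi_3)$ on $\bb{S}^4\subset\bb{R}^5$. If $\xi$ is uniformly
distributed on $\bb{S}^4$, then $(\xi_1,\xi_2,\xi_3)$ is uniformly distributed in
$B$, so lifting preserves averages. Averaging a polynomial on $\bb{S}^4$ over the
rotations of $(\xi_4,\xi_5)$ gives the lift of a polynomial of no higher degree.
Therefore the lift of $p\in\CV_n$ is orthogonal to all polynomials of degree less
than $n$, i.e.\ it is a spherical harmonic of degree $n$. The zonal harmonics of
$\bb{S}^4$ are
\[
C_n(t)=\frac{2P_{n+1}'(t)}{(n+1)(n+2)},\qquad C_n(1)=1,
\]
where $P_n$ are the Legendre polynomials. Legendre's equation says that
\begin{equation}
\label{leg}
\big((1-t^2)C_n(t)\big)'=-2P_{n+1}(t).
\end{equation}
The next lemma follows from the known action of the Radon transform on $\CV_n$
\cite{louis84}.

\begin{lemma}
\label{lem:stray}
For $v\in L^2(B;\bb{R}^3)$ and $p\in\CV_n$,
\begin{equation}
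\label{diag}
S(v)=\sum_{n=0}^\infty\frac3{2n+3}\av{(\omega\cdot v^{(n)}(\omega))^2}_{\bb{S}^2},
\qquad\|p\|^2=\frac3{2n+3}\av{p^2}_{\bb{S}^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal{R}v(\omega,t)$ be the integral of $v$ over the disc
$B\cap\{x\cdot\omega=t\}$, $\omega\in\bb{S}^2$. The mean of $p$ over this disc
equals the mean of its lift over $\{\xi\cdot(\omega,0,0)=t\}$, which is
$p(\omega)C_n(t)$. Hence $\mathcal{R}p=\pi(1-t^2)C_n(t)p(\omega)$ and, by
(\ref{leg}),
\[
\partial_t\mathcal{R}p(\omega,t)=-2\pi p(\omega)P_{n+1}(t),\qquad|t|<1.
\]
We may assume that $v$ is a polynomial. The function $s\mapsto\hat v(s\omega)$ is
the Fourier transform of $\mathcal{R}v(\omega,\cdot)$. Passing to polar
coordinates in (\ref{stray}) and using Plancherel's identity in $s$ we get
\[
|B|S(v)=\frac1{8\pi^2}\int_{\bb{S}^2}\int_{-1}^1
(\omega\cdot\partial_t\mathcal{R}v)^2\,dt\,d\omega.
\]
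The first formula follows, since the $P_{n+1}$ are orthogonal and
$\int_{-1}^1P_{n+1}^2dt=2/(2n+3)$. The same computation with $|\hat p|^2$ in
place of the integrand of (\ref{stray}) gives the second.
\end{proof}

The term $n=0$ in (\ref{diag}) gives (\ref{split}). For the term $n=1$ we have
$v^{(1)}=\sqrt5Lx$, where $L=\sqrt5\av{v\otimes x}$. Since
$15\av{(\omega\cdot L\omega)^2}_{\bb{S}^2}=(\mathrm{Tr}\,L)^2+2|L_{\rm sym}|^2$,
where $L_{\rm sym}=(L+L^T)/2$, we obtain
\begin{equation}
\label{sym}
S_0(v)\ge\frac25|L_{\rm sym}|^2.
\end{equation}

\begin{corollary}
\label{cor:col}
If $u\in L^2(B)$ does not depend on $x_i$, then
\[
S(ue_i)=\sum_{n=0}^\infty\frac{\|u^{(n)}\|^2}{2n+3}.
\]
\end{corollary}
\begin{proof}
The lift of $u$ is invariant under the orthogonal transformations of
$(\xi_i,\xi_4,\xi_5)$, and so are its harmonic components. Thus $p=u^{(n)}$ does
not depend on $x_i$. The divergence theorem for the field $x_ip^2e_i$ gives
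$\|p\|^2=3\av{\omega_i^2p^2}_{\bb{S}^2}$, and we apply (\ref{diag}).
\end{proof}

\section{Derivation of the exact formula for soft particles}
\label{sec:soft}
Our aim in this section is the following result.
\begin{theorem}
\label{th:soft}
There is a number $Q_*\in[1/23,2/9)$ such that
\[
R_c(Q)=\Rcurl(Q)\ \text{ for }0\le Q\le Q_*,\qquad
R_c(Q)<\Rcurl(Q)\ \text{ for }Q_*<Q<1/3.
\]
If $0<Q\le1/23$ and $R\le\Rcurl(Q)$, then $\pm e_3$ are the only ground states.
\end{theorem}

\subsection{A nonlinear Poincar\'e inequality}
Let $T$ be a half-turn, i.e.\ the rotation by $\pi$ about a diameter of $B$. For
$m\in H^1(B;\bb{S}^2)$ we put
\[
m_\pm(x)=\frac12\big(m(x)\pm m(Tx)\big).
\]
Note that $T$ acts on the argument only. We have
\begin{equation}
\label{pm}
\|\nabla m\|^2=\|\nabla m_+\|^2+\|\nabla m_-\|^2,\qquad
\Var(m)=\Var(m_+)+\|m_-\|^2.
\end{equation}
The constraint $|m|=1$ gives $m_+\cdot m_-=0$ and $|m_+|^2+|m_-|^2=1$. Hence
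there is a function $\theta\in H^1(B;[0,\pi/2])$ with
\[
|m_+|=\cos\theta,\qquad|m_-|=\sin\theta.
\]
It is half of the angle between $m(x)$ and $m(Tx)$.

\begin{lemma}
\label{lem:quartic}
For every half-turn and every $m\in H^1(B;\bb{S}^2)$,
\begin{equation}
\label{quartic}
\frac1\mu\|\nabla m\|^2\ge\|\sin\theta\|^2+\frac35\|1-\cos\theta\|^2.
\end{equation}
\end{lemma}
\begin{proof}
We combine the ground state substitution with a completion of the square of the
kind used by Belavin and Polyakov \cite{bepo75}.

\textbf{Step 1} (Reduction to the angle.) Let $(r,\varphi,z)$ be cylindrical
coordinates about the axis of $T$, and let $\nabla'=(\partial_r,\partial_z)$. Then
\[
|\nabla'\theta|^2=\big|\nabla'|m_+|\big|^2+\big|\nabla'|m_-|\big|^2
\le|\nabla'm_+|^2+|\nabla'm_-|^2.
\]
The field $m_-$ has zero mean on each circle around the axis. Wirtinger's
inequality on these circles and (\ref{pm}) give
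\begin{equation}
\label{angle}
\|\nabla m\|^2\ge\av{|\nabla'\theta|^2+r^{-2}\sin^2\theta}.
\end{equation}

\textbf{Step 2} (Completion of the square.) Let $\psi=rg$ and $Y=\nabla\ln\psi$.
The field $Y$ has no $\varphi$-component and $|Y|\le C/r$. By (N1),
$\psi\cos\varphi$ is a Neumann eigenfunction. Therefore $Y$ is tangent to
$\partial B$, and $\Delta\psi=(r^{-2}-\mu)\psi$ for $r>0$. Since $\ln r$ is
harmonic, we have for $r>0$
\[
\nabla\cdot Y=-H,\qquad|Y|^2=H+r^{-2}-\mu,\qquad\text{where }H=-\Delta\ln g.
\]
Integration by parts gives
\[
\av{\sin\theta\,\nabla'\theta\cdot Y}=\av{\nabla(1-\cos\theta)\cdot Y}
=\av{H(1-\cos\theta)}.
\]
To justify it we insert a cut-off function of $r$ that vanishes for $r<\delta$
and equals $1$ for $r>2\delta$. As $1-\cos\theta\le\sin^2\theta$, the additional
term is at most $C\int_{B\cap\{r<2\delta\}}r^{-2}\sin^2\theta\,dx$, which tends to
zero by (\ref{angle}). Using
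$2(1-\cos\theta)-\sin^2\theta=(1-\cos\theta)^2$ we conclude that
\begin{equation}
\label{square}
0\le\|\nabla'\theta-Y\sin\theta\|^2=
\av{|\nabla'\theta|^2+(r^{-2}-\mu)\sin^2\theta-H(1-\cos\theta)^2}.
\end{equation}

\textbf{Step 3} (The weight.) We have $j_1(s)=\frac s3\prod_k(1-s^2/s_k^2)$,
where $s_k>q$ are the positive zeros of $j_1$. Comparison with
$j_1(s)=s/3-s^3/30+\dots$ shows that $\sum_ks_k^{-2}=1/10$. Hence
\[
H=\sum_k\sum_{j\ge1}\frac{\mu^j}{j\,s_k^{2j}}\,\Delta|x|^{2j}
\ge\sum_k\frac{6\mu}{s_k^2}=\frac{3\mu}5.
\]
Together with (\ref{angle}) and (\ref{square}) this proves (\ref{quartic}).
\end{proof}

\subsection{Choice of the axis}
For the even part $m_+$ we need a Poincar\'e constant better than $\mu$. The only
obstruction is the eigenfunction $zg$. We remove it by adapting the axis to $m$.
Let $L=\sqrt5\av{m\otimes x}$. A skew-symmetric $3\times3$ matrix is singular, so
there is a unit vector $\nu$ with $L\nu=L_{\rm sym}\nu$. From now on $T$ is the
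half-turn about $\nu$, and $z=x\cdot\nu$. This axis is unrelated to the easy
axis.

\begin{lemma}
\label{lem:even}
With this choice of $T$,
\begin{equation}
\label{even}
\frac1{2\mu}\|\nabla m_+\|^2+3S_0(m)\ge\frac54\Var(m_+).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{sym}), $3S_0(m)\ge\frac65|L\nu|^2$, and $L\nu=\sqrt5\av{zm_+}$. It is
thus enough to prove that each component $f$ of $m_+-\av{m_+}$ satisfies
\begin{equation}
\label{scalar}
\frac1{2\mu}\|\nabla f\|^2+\frac65b^2-\frac54\|f\|^2\ge0,\qquad b=\sqrt5\av{zf}.
\end{equation}
Let $Z$ be the subspace of $L^2(B)$ consisting of the functions $zh(|x|)$. It is
spanned by Neumann eigenfunctions with $l=1$, the first of which is
$\chi=zg/\|zg\|$. We decompose $f=c\chi+f_1+f_2$, where $f_1\in Z$,
$f_1\perp\chi$ and $f_2\perp Z$. The function $f_2$ has zero mean and is
$T$-invariant, so it is orthogonal to all eigenfunctions in (N1). By (N2) and
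(N3),
\[
\frac1\mu\|\nabla f\|^2\ge c^2+8\|f_1\|^2+\frac52\|f_2\|^2.
\]
The same decomposition of the unit vector $\sqrt5z\in Z$ reads
$\sqrt5z=\alpha\chi+z_1$ and gives $5/\mu\ge1+7\|z_1\|^2$. Hence
$\|z_1\|^2\le1/40$ and $\alpha^2\ge39/40$. Since $\alpha c=b-\av{z_1f_1}$,
\[
c^2\le\frac{40}{39}\Big(\frac32b^2+\frac3{40}\|f_1\|^2\Big)
=\frac{20}{13}b^2+\frac1{13}\|f_1\|^2.
\]
Therefore the left-hand side of (\ref{scalar}) is at least
\[
-\frac34c^2+\frac{11}4\|f_1\|^2+\frac65b^2\ge
\Big(\frac65-\frac{15}{13}\Big)b^2+\Big(\frac{11}4-\frac3{52}\Big)\|f_1\|^2\ge0.
\qedhere
\]
\end{proof}

We arrive at a quantitative form of Brown's theorem.
\begin{corollary}
\label{cor:brown}
For every $m\in H^1(B;\bb{S}^2)$, with the above choice of $T$,
\begin{equation}
\label{brown}
\frac1\mu\|\nabla m\|^2-\Var(m)+3S_0(m)\ge
\frac3{10}\|1-\cos\theta\|^2+\frac14\Var(m_+).
\end{equation}
\end{corollary}
\begin{proof}
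Add (\ref{even}), one half of (\ref{quartic}) and one half of the Poincar\'e
inequality $\|\nabla m_-\|^2/\mu\ge\|m_-\|^2$. Then use (\ref{pm}).
\end{proof}

\subsection{The formula for the single-domain radius}
\label{sub:formula}
Let $Q<1/3$ and $R=\Rcurl(Q)$. Then (\ref{excess}) becomes
\begin{multline}
\label{atcurl}
\CE(m)-\frac13=\Big(\frac13-Q\Big)\Big(\frac1\mu\|\nabla m\|^2-\Var(m)\Big)\\
+S_0(m)+Q\big(\av{1-m_3^2}-\Var(m)\big).
\end{multline}
The last term can be negative. To estimate it we use the orthogonality of $m_+$
and $m_-$, which implies
\[
\frac12\big(m_3(x)^2+m_3(Tx)^2\big)=(m_+\cdot e_3)^2+(m_-\cdot e_3)^2
\le\max\{\cos^2\theta,\sin^2\theta\}.
\]
Moreover, $\cos^2\theta-\sin^2\theta+2(1-\cos\theta)^2=(2\cos\theta-1)^2\ge0$.
Consequently,
\begin{equation}
\label{pair}
\av{1-m_3^2}\ge\av{\min\{\sin^2\theta,\cos^2\theta\}}
\ge\|\sin\theta\|^2-2\|1-\cos\theta\|^2.
\end{equation}
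We insert (\ref{pair}), (\ref{pm}) and (\ref{brown}) into (\ref{atcurl}), noting
that $S_0\ge3(\frac13-Q)S_0$. The result is
\begin{equation}
\label{final}
\CE(m)-\frac13\ge\frac{1-23Q}{10}\|1-\cos\theta\|^2+\frac{1-15Q}{12}\Var(m_+).
\end{equation}
Hence $R_c(Q)=\Rcurl(Q)$ for $Q\le1/23$.

Suppose now that $0<Q\le1/23$ and that $\CE(m)=1/3$ for some $R\le\Rcurl(Q)$. Then
$\CE(m)=1/3$ also for $R=\Rcurl(Q)$, and (\ref{final}) shows that $m_+$ is
constant. So $\theta$ is constant, and $\theta=0$ by (\ref{angle}), because
$r^{-2}$ is not integrable. Thus $m$ is constant, and $Q>0$ forces $m=\pm e_3$.

The form of the anisotropy entered only through (\ref{pair}). This allows us to
treat other crystals.
\begin{corollary}
\label{cor:general}
Let $f\in C^4(\bb{S}^2)$ have minimum $0$ and Hessian $2I$ at each of its zeros.
Replace $1-m_3^2$ by $f(m)$ in (\ref{energy}). Then there is $Q_0(f)>0$ such that
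$R_c(Q)=\Rcurl(Q)$ for $0\le Q\le Q_0(f)$.
\end{corollary}
\begin{proof}
The bound $R_c\le\Rcurl$ is obtained as in Section~\ref{sub:stab}, at a zero of
$f$. For the converse we claim that any two points $a,b\in\bb{S}^2$ at distance
$2\theta$ satisfy
\[
\frac12\big(f(a)+f(b)\big)\ge\theta^2-C\theta^4.
\]
We may assume that $\theta$ is small and that $f(a)+f(b)\le2\theta^2$. The zeros of
$f$ are nondegenerate, so $a$ and $b$ lie within $O(\theta)$ of the same zero. In
normal coordinates centered there, $a=y+w$ and $b=y-w$, where $|y|,|w|=O(\theta)$.
Also $|w|\ge\theta$, since the exponential map does not increase distances. The
cubic Taylor term of $f$ is odd, and therefore
\[
\frac12\big(f(a)+f(b)\big)=|y|^2+|w|^2+O(|y|\theta^2)+O(\theta^4)
\ge\theta^2-C\theta^4.
\]
The claim gives $\av{f(m)}\ge\|\sin\theta\|^2-C'\|1-\cos\theta\|^2$. Hence
(\ref{final}) holds with $3+10C'$ in place of $23$.
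\end{proof}
Corollary~\ref{cor:general} covers cubic anisotropy of either sign. Indeed, with
$F=m_1^2m_2^2+m_2^2m_3^2+m_3^2m_1^2$ it applies to $f=F$ and to
$f=\frac32(\frac13-F)$.

\subsection{Range of validity}
It remains to prove the statements about $Q_*$ in Theorem~\ref{th:soft}. For fixed
$m$ the right-hand side of (\ref{atcurl}) is an affine function of $Q$. Hence the
set of $Q\in[0,1/3)$ with $R_c(Q)=\Rcurl(Q)$ is a relatively closed interval. It
contains $[0,1/23]$, and we only need to show that it does not contain $2/9$.

We use a vortex whose core is perpendicular to the easy axis:
\[
m=\big(\sqrt2\,x_3h,\ h-1,\ -\sqrt2\,x_1h\big),\qquad
h=\frac1{1/2+x_1^2+x_3^2}.
\]
This is an inverse stereographic projection, so $|m|=1$ and $|\nabla m|^2=4h^2$.
The variable $s=x_1^2+x_3^2$ has density $\frac32\sqrt{1-s}$ on $(0,1)$, which
gives
\[
\av h=3\beta-3,\qquad\av{h^2}=3-\beta,\qquad
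\beta=\sqrt{3/2}\,\ln(\sqrt2+\sqrt3)=1.40382\ldots
\]
Thus $\av{m_2}=0.2114\ldots$, $\av{m_2^2}=0.1732\ldots$, and
\[
\|\nabla m\|^2<6.39,\qquad\av{1-m_3^2}=\frac12\big(1+\av{m_2^2}\big)<0.587.
\]
The field $(m_1,0,m_3)$ is divergence-free and tangent to $\partial B$. The
function $m_2$ is even and independent of $x_2$. By Corollary~\ref{cor:col},
\[
S(m)=S(m_2e_2)\le\frac13\av{m_2}^2+\frac17\Var(m_2)<0.034.
\]
For $Q=2/9$ we have $\Rcurl^2=9\mu$, and at this radius
\[
\CE(m)<\frac{6.39}{9\cdot4.33}+\frac29\cdot0.587+0.034<0.329<\frac13.
\]
Theorem~\ref{th:soft} is proved. In particular, for $Q_*<Q<1/3$ the uniform state
ceases to be the ground state while it is still linearly stable.

\section{Derivation of the square root law for hard particles}
\label{sec:hard}
For large $Q$ the relevant states are close to $ue_3$ with $u=\pm1$. For
$u\in BV(B)$ with $|u|\le1$ we define
\[
\CA(u)=\frac1{2\pi}\int_B|Du|,\qquad
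G(u)=\frac13\|u\|^2-S(ue_3)=\frac13\Var(u)-S_0(ue_3).
\]
If $|u|=1$, then $\pi\CA(u)$ is the area of the walls and $G(u)$ is the stray
field energy that they save. The two-domain state $u_*=\sign x_1$ has
$\CA(u_*)=1$. Let
\[
\Lambda=\sup\Big\{\frac{G(u)}{\CA(u)}:\ u\in BV(B;\{\pm1\})
\text{ non-constant}\Big\},\qquad
\gamma=\frac23-\frac{14}{9\pi}=0.1715\ldots
\]

\begin{theorem}
\label{th:hard}
We have
\begin{equation}
\label{kittel}
\lim_{Q\to\infty}\frac{R_c(Q)}{\sqrt Q}=\frac3\Lambda,\qquad
16\le\frac3\Lambda\le\frac3\gamma=\frac{27\pi}{6\pi-14}.
\end{equation}
Moreover, for all $Q\ge1/3$ and $0\le a\le Q-1/3$,
\begin{equation}
\label{explicit}
R_c(Q)\ge\frac{144(1+a)}{16+9a}\sqrt{Q-a-1/3}.
\end{equation}
\end{theorem}
For comparison, the textbook estimate $18\sqrt Q$ results from assuming that two
domains halve the stray field energy \cite{kitt49}. The choice $a=0$ in
(\ref{explicit}) gives $R_c\ge9\sqrt{Q-1/3}$. By (\ref{kittel}), Brown's bound and
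monotonicity, $R_c(Q)$ is comparable to $\sqrt{1+Q}$ for all $Q\ge0$.

\subsection{Averaging over great circles}
We call a function $k\ge0$ on $(-1,1)$ a \emph{kernel} if $k(\xi\cdot\eta)$ is a
probability density with respect to the uniform probability measure on
$\bb{S}^4\times\bb{S}^4$. By the Funk--Hecke formula its eigenvalue on the
spherical harmonics of degree $n$ is
\[
\kappa_n=\frac34\int_{-1}^1k(t)C_n(t)(1-t^2)\,dt,\qquad\kappa_0=1.
\]
The mean angle between $\xi$ and $\eta$ is
$\bar\alpha=\frac34\int_0^\pi\alpha\,k(\cos\alpha)\sin^3\alpha\,d\alpha$. The next
lemma is a spherical version of the rotation argument of Maurey and Pisier
\cite{pis86}; see also \cite{led94}.

\begin{lemma}
\label{lem:circles}
For every kernel and every $u\in BV(B)$ with $|u|\le1$,
\begin{equation}
\label{circles}
\sum_{n\ge1}(1-\kappa_n)\|u^{(n)}\|^2\le\frac{2\bar\alpha}\pi\CA(u).
\end{equation}
Equality holds for $u=u_*$.
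\end{lemma}
\begin{proof}
Let $U$ be the lift of $u$, and let $(\xi,\eta)$ be a random pair with density
$k(\xi\cdot\eta)$. The left-hand side of (\ref{circles}) equals
\[
\frac12\bb{E}|U(\xi)-U(\eta)|^2\le\bb{E}|U(\xi)-U(\eta)|.
\]
By approximation we may assume that $u$ is smooth. We can write
$\eta=\xi(\alpha)$, where $\xi(s)=\xi\cos s+\zeta\sin s$, the orthonormal pair
$(\xi,\zeta)$ is uniformly distributed, and the angle $\alpha$ is independent of
it. For each $s$ the pair $(\xi(s),\xi'(s))$ has the same distribution as
$(\xi,\zeta)$. Integrating along the arc we get
\[
\bb{E}|U(\xi)-U(\eta)|\le\bar\alpha\,\bb{E}|\nabla_{\bb{S}^4}U(\xi)\cdot\zeta|
=\frac{4\bar\alpha}{3\pi}\bb{E}|\nabla_{\bb{S}^4}U|
\le\frac{4\bar\alpha}{3\pi}\av{|\nabla u|}.
\]
Here $4/(3\pi)$ is the mean absolute value of a coordinate on $\bb{S}^3$. Since
$\av{|\nabla u|}=\frac32\CA(u)$, this is (\ref{circles}). Finally, a hyperplane
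through the origin separates a uniformly distributed pair at angle $\alpha$ with
probability $\alpha/\pi$. Hence for $u_*$ the left-hand side equals
$2\bar\alpha/\pi$.
\end{proof}
The kernel $k=1$ gives
\begin{equation}
\label{var}
\Var(u)\le\CA(u).
\end{equation}

\subsection{Walls parallel to the easy axis}
For such walls there is a kernel that reproduces the stray field energy exactly.
\begin{theorem}
\label{th:col}
If $u\in BV(B)$, $|u|\le1$, does not depend on $x_3$, then $G(u)\le\gamma\CA(u)$.
Equality holds for the two-domain state $u_*$. In particular, $\Lambda\ge\gamma$.
\end{theorem}
\begin{proof}
Take $k(t)=(2-2t)^{-3/2}$, the derivative of $(2-2t)^{-1/2}$. Integration by
parts, (\ref{leg}) and the generating function of the Legendre polynomials give
\[
\kappa_n=\frac32\int_{-1}^1\frac{P_{n+1}(t)}{\sqrt{2-2t}}\,dt=\frac3{2n+3}.
\]
So $k$ is a kernel, and by Corollary~\ref{cor:col} the left-hand side of
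(\ref{circles}) is $3G(u)$. It remains to compute
\[
\bar\alpha=\frac34\int_0^\pi\alpha\cos^3\frac\alpha2\,d\alpha=\pi-\frac73,
\qquad\frac{2\bar\alpha}{3\pi}=\gamma.\qedhere
\]
\end{proof}

\subsection{Arbitrary walls}
If $u$ depends on $x_3$, Corollary~\ref{cor:col} has to be replaced by an
inequality.
\begin{lemma}
\label{lem:tau}
For $p\in\CV_n$, $n\ge1$, we have $S(pe_3)\ge\tau_n\|p\|^2$, where
\[
\tau_1=\frac15,\qquad\tau_2=\frac4{35},\qquad
\tau_n=\frac2{(n+2)(n+3)}\quad(n\ge3).
\]
\end{lemma}
\begin{proof}
By (\ref{diag}) we must show that
$\av{\omega_3^2p^2}_{\bb{S}^2}\ge\tau_n\av{p^2}_{\bb{S}^2}$. With $t=\omega_3$ and
the azimuth $\varphi$ we expand
\[
p(\omega)=\sum_{|j|\le n}(1-t^2)^{|j|/2}f_j(t)e^{ij\varphi},
\]
where $f_j$ is a polynomial of degree at most $n-|j|$ and of parity $(-1)^{n-j}$.
Both averages split over $j$, and by symmetry we fix $j\ge0$. The Gauss quadrature
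for the weight $(1-t^2)^j$ with $N=n-j+2$ nodes has positive weights and is exact
for $|f_j|^2$ and $t^2|f_j|^2$. Its nodes are the zeros of
$y=d^jP_{n+2}/dt^j$. The origin is a node only if $N$ is odd, and then
$f_j(0)=0$. Therefore
\[
\int_{-1}^1t^2|f_j|^2(1-t^2)^jdt\ge t_1^2\int_{-1}^1|f_j|^2(1-t^2)^jdt,
\]
where $t_1<t_2<\dots$ are the positive zeros of $y$.

For $n=1$ the values of $t_1^2$ are $3/5$ and $1/5$. For $n=2$ they are
$(15-2\sqrt{30})/35>4/35$, $3/7$ and $1/7$. In general,
\[
(1-t^2)y''-2(j+1)ty'+\lambda y=0,\qquad\lambda=(n+2)(n+3)-j(j+1).
\]
The two lowest Taylor coefficients of $y$ show that $\sum_it_i^{-2}$ equals
$\lambda/2$ for even $N$ and $(\lambda-2j-2)/6$ for odd $N$. In both cases
$t_1^2\ge2/\lambda$, which proves the lemma.
\end{proof}

\begin{theorem}
\label{th:all}
For every $u\in BV(B)$ with $|u|\le1$ we have $G(u)\le\frac3{16}\CA(u)$. In
particular, $\Lambda\le3/16$.
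\end{theorem}
\begin{proof}
Take $k(t)=\frac2{15}+\frac{13}{15}c(1+t)^9$, where $c$ is such that $c(1+t)^9$ is
a kernel. Rodrigues' formula
\[
(1-t^2)C_n(t)=\frac{(-1)^n}{2^n(n+1)!}\frac{d^n}{dt^n}(1-t^2)^{n+1}
\]
and $n$ integrations by parts give
\[
\kappa_n=\frac{13}{15}\prod_{i=0}^{n-1}\frac{9-i}{13+i},\qquad n\ge1.
\]
Thus $\kappa_1=3/5$, $\kappa_2=12/35$, $\kappa_3=4/25$ and $\kappa_4=3/50$.
Further, $0<\kappa_n\le3/170$ for $5\le n\le9$, and $\kappa_n=0$ for $n\ge10$. In
all cases $0\le\kappa_n\le3\tau_n$. By Lemmas~\ref{lem:stray}, \ref{lem:tau}
and~\ref{lem:circles},
\[
3G(u)\le\sum_{n\ge1}(1-3\tau_n)\|u^{(n)}\|^2
\le\sum_{n\ge1}(1-\kappa_n)\|u^{(n)}\|^2\le\frac{2\bar\alpha}\pi\CA(u).
\]
We estimate $\bar\alpha$ from the case of equality in Lemma~\ref{lem:circles}.
Projecting $u_*$ onto $x_1$ and $7x_1^3-3x_1$ we find $\|u_*^{(1)}\|^2=45/64$ and
$\|u_*^{(3)}\|^2=15/128$. Hence
\[
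\frac{2\bar\alpha}\pi=1-\sum_{n\ge1}\kappa_n\|u_*^{(n)}\|^2
\le1-\frac{27}{64}-\frac3{160}=\frac{179}{320}<\frac9{16}.\qedhere
\]
\end{proof}

\subsection{Asymptotics of the single-domain radius}
We now return to the energy (\ref{energy}) and prove Theorem~\ref{th:hard}. The
bounds on $\Lambda$ are contained in Theorems~\ref{th:col} and~\ref{th:all}. The
passage to sharp walls is classical \cite{mod87,abv91}. However, convergence of
energies does not by itself exclude competitors close to $\pm e_3$, so we need a
lower bound that is exact at the uniform states.

\textbf{Step 1} (The explicit bound.) Let $u=m_3$, $m'=m-ue_3$ and
$w=\|m'\|^2=\av{1-u^2}$. The functional $\sqrt{S_0}$ is a seminorm and
$S_0(m')\le w$. The inequality $(X-Y)^2+aY^2\ge aX^2/(1+a)$, $a\ge0$, therefore
gives
\[
S_0(m)+aw\ge\frac a{1+a}S_0(ue_3)=\frac a{1+a}\Big(\frac13\Var(u)-G(u)\Big).
\]
Since $|m|=1$, we have $|\nabla u|\le\sqrt{1-u^2}\,|\nabla m|$. Hence for any
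$Q'\ge0$
\[
\frac1{R^2}\|\nabla m\|^2+Q'w\ge\frac{2\sqrt{Q'}}R\av{|\nabla u|}
=\frac{3\sqrt{Q'}}R\CA(u).
\]
We insert these estimates into (\ref{excess}), use $\Var(m)\le w+\Var(u)$, and
then apply (\ref{var}). This yields
\begin{equation}
\label{lower}
\CE(m)-\frac13\ge\Big(\frac{3\sqrt{Q'}}R-\frac1{3(1+a)}\Big)\CA(u)
-\frac a{1+a}G(u)+\Big(Q-Q'-a-\frac13\Big)w.
\end{equation}
The choice $Q'=Q-a-1/3$ and Theorem~\ref{th:all} prove (\ref{explicit}).

\textbf{Step 2} (The lower limit.) Fix $\Lambda'>\Lambda$. We claim that there is
$M>0$ such that
\begin{equation}
\label{relaxed}
G(u)\le\Lambda'\CA(u)+M\av{1-u^2}\qquad\text{for all }u\in BV(B),\ |u|\le1.
\end{equation}
Otherwise there are $u_j$ with $G(u_j)>\Lambda'\CA(u_j)+j\av{1-u_j^2}$. As
$G\le\Var/3\le1/3$, a subsequence converges in $L^2$ to some
$u\in BV(B;\{\pm1\})$. The Sobolev--Poincar\'e inequality gives
\[
\Lambda'\CA(u_j)<\Var(u_j)\le\sqrt2\,\av{|u_j-\av{u_j}|^{3/2}}\le C\CA(u_j)^{3/2},
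\]
so that $\CA(u_j)\ge c>0$. By continuity of $G$ and lower semicontinuity of $\CA$
we get $G(u)\ge\Lambda'\max\{c,\CA(u)\}$. Then $u$ is not constant, and this
contradicts the definition of $\Lambda$.

Now we use (\ref{relaxed}) in (\ref{lower}) with $Q'=Q-a-M-1/3$. It follows that
\[
\liminf_{Q\to\infty}\frac{R_c(Q)}{\sqrt Q}\ge
3\Big(\Lambda'+\frac1{3(1+a)}\Big)^{-1}.
\]
The right-hand side tends to $3/\Lambda$ as $a\to\infty$ and
$\Lambda'\to\Lambda$.

\textbf{Step 3} (The upper limit.) Fix $s>3/\Lambda$ and choose
$u\in BV(B;\{\pm1\})$ with $G(u)>3\CA(u)/s$. By the Modica--Mortola construction
\cite{mod87} there are $\vartheta_\delta\in H^1(B;[-\pi/2,\pi/2])$ such that, as
$\delta\to0$, $\vartheta_\delta\to\pi u/2$ in $L^1(B)$ and
\[
\int_B\Big(\delta|\nabla\vartheta_\delta|^2+\frac1\delta\cos^2\vartheta_\delta\Big)dx
\to2\int_B|Du|=3|B|\CA(u).
\]
Let $R=s\sqrt Q$, $\delta=1/(sQ)$ and
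$m=(0,\cos\vartheta_\delta,\sin\vartheta_\delta)$. Since $S$ is continuous on $L^2$,
\[
\lim_{Q\to\infty}\CE(m)=\frac3s\CA(u)+\frac13-G(u)<\frac13.
\]
Thus $R_c(Q)<s\sqrt Q$ for all large $Q$, and the proof of
Theorem~\ref{th:hard} is complete.

\end{document}
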